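\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bO}{\bar\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\F}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Per}{\operatorname{Per}}
\begin{document}
\title{A necessary and sufficient condition for boundedness in the quasilinear parabolic-parabolic Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Neumann problem for
\[
 u_t=\nabla\cdot(D(u)\nabla u)-\nabla\cdot(S(u)\nabla v),\qquad v_t=\Delta v-v+u
\]
in smooth bounded domains of $\R^n$, $n\ge2$, with no restriction on the growth or decay of the positive functions $D$ and $S$. Let
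\[
 \Lambda=\limsup_{\sigma\to\infty}\ \sigma^{\frac2n-2}\int_1^\sigma\frac{\tau D(\tau)}{S(\tau)}\,d\tau .
\]
If $\Lambda=\infty$, all solutions are global and bounded. If $\Lambda<\infty$, unbounded solutions exist in every ball, and in every domain when $D$ and $S$ are real analytic. This replaces the hypotheses of the boundedness theorem of Tao and Winkler by a necessary and sufficient one. When the upper limit is a finite limit, the critical mass for radial solutions is $M_n\Lambda^{n/2}$, where $M_2=8\pi$ and $M_n$ is the Chandrasekhar mass for $n\ge3$.
\end{abstract}

\section*{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary. We consider
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(D(u)\nabla u)-\nabla\cdot(S(u)\nabla v),&x\in\Omega,\ t>0,\\[1mm]
v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\[1mm]
\partial_\nu u=\partial_\nu v=0,&x\in\pO,\ t>0,\\[1mm]
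u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&x\in\Omega,
\end{array}\right.
\end{equation}
with nonnegative $u_0\in C^0(\bO)$ and $v_0\in C^1(\bO)$, and we write $M=\io u_0$. The system describes cells of density $u$ which diffuse and follow a signal $v$ that they produce. The choice $D\equiv1$, $S(u)=u$ gives the classical Keller-Segel model, and the volume-filling models of \cite{PH} have $D=Q-uQ'$ and $S=uQ$ for a given function $Q$. We assume that
\begin{equation}\label{reg}
 D,S\in C^2([0,\infty)),\qquad D>0\ \mbox{ on }[0,\infty),\qquad S(0)=0
\end{equation}
and, unless stated otherwise, that
\begin{equation}\label{pos}
 S>0\ \mbox{ on }(0,\infty).
\end{equation}
A solution is called {\em bounded} if it is global and bounded in $\Omega\times(0,\infty)$. Otherwise it blows up in finite or infinite time, and we call it {\em unbounded}.

For which $D$ and $S$ are all solutions bounded? Tao and Winkler \cite{TW} proved that in convex domains it suffices that
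\begin{equation}\label{alpha}
 \frac{S(\sigma)}{D(\sigma)}\le K(1+\sigma)^\alpha\quad\mbox{for all }\sigma\ge0,\mbox{ with some }\alpha<\frac2n,
\end{equation}
provided that $D$ lies between multiples of two powers of $1+\sigma$. Convexity was removed in \cite{ISY}. If instead $S/D$ grows like a power larger than $\frac2n$, there are unbounded solutions in balls \cite{W10}. It was asked in \cite{TW} whether the algebraic bounds on $D$ are needed. Cie\'slak and Winkler \cite{CW} obtained boundedness for exponentially decaying $D$ when $n=2$. For arbitrary $D$ and $n\ge3$, Stinner and Winkler \cite{SW} constructed under \eqref{alpha} global weak solutions which are bounded in some $L^p(\Omega)$ with $p>\frac{2n}{n+2}$.

We show that the answer is determined by an integral of $D/S$, and only by its size along a sequence. Let
\begin{equation}\label{P}
 \gamma:=2-\frac2n,\quad P(\sigma):=\int_1^\sigma\frac{\tau D(\tau)}{S(\tau)}\,d\tau,\quad
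 \Lambda:=\limsup_{\sigma\to\infty}\frac{P(\sigma)}{\sigma^\gamma},\quad
 \lambda:=\liminf_{\sigma\to\infty}\frac{P(\sigma)}{\sigma^\gamma}.
\end{equation}
Steady states satisfy $\nabla P(u)=u\nabla v$, so $P$ plays the role of a pressure.

\begin{theo}\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary, and assume \eqref{reg} and \eqref{pos}.
\begin{itemize}
\item[i)] If $\Lambda=\infty$, then all solutions of \eqref{0} are global and bounded.
\item[ii)] Let $\Lambda<\infty$, and suppose that $\Omega$ is a ball or that $D$ and $S$ are real analytic on $(0,\infty)$. Then for every sufficiently large $M$ there is an unbounded solution of mass $M$.
\end{itemize}
\end{theo}

Thus the conclusion of \cite{TW}, that all solutions in all convex domains are bounded, holds if and only if $\Lambda=\infty$. Condition \eqref{alpha} implies $\Lambda=\infty$ whatever $D$ is, and for boundedness the sign condition \eqref{pos} can be dropped (Lemma \ref{crit}). But no subcritical pointwise bound on $S/D$ is needed. For instance, let $S(\sigma)=\sigma$, and let $D=1$ except on the intervals $[j!,j!+1]$, $j\ge3$, over which $D$ has integral $(j!)^2$. Then all solutions are bounded in every dimension. For the volume-filling models with $n\ge3$, formula \eqref{G} below turns the criterion into $\limsup_{\sigma\to\infty}\sigma^{\frac2n-1}\ln\frac1{Q(\sigma)}=\infty$.

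The number $\Lambda$ also determines the size of the critical mass. Let $M_2:=8\pi$, and for $n\ge3$ define $M_n\in(0,\infty)$ by
\begin{equation}\label{Mn}
 M_n^{-\frac2n}:=\sup\frac{(\gamma-1)W(U)}{\|U\|_{L^1}^{2/n}\,\|U\|_{L^\gamma}^\gamma},\qquad
 W(U):=\frac12\int_{\R^n}U\,(-\Delta)^{-1}U,
\end{equation}
the supremum being taken over all nonnegative $U\in L^1(\R^n)\cap L^\gamma(\R^n)$, $U\ne0$. This is the Chandrasekhar mass of Blanchet, Carrillo and Lauren\c cot \cite{BCL}.

\begin{theo}\label{mass}
Assume \eqref{reg} and \eqref{pos}.
\begin{itemize}
\item[i)] There is $c_\Omega>0$, depending only on $\Omega$, such that every solution with $M<c_\Omega\Lambda^{n/2}$ is bounded. So is every solution with $M<\frac12M_n\lambda^{n/2}$.
\item[ii)] If $\Omega$ is a ball, every radial solution with $M<M_n\lambda^{n/2}$ is bounded.
\item[iii)] If $\Omega$ is a ball, then for every $M>M_n\Lambda^{n/2}$ there is an unbounded radial solution of mass $M$.
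\end{itemize}
\end{theo}

In a ball, the critical mass therefore always lies between $c_\Omega\Lambda^{n/2}$ and $M_n\Lambda^{n/2}$. If $\lambda=\Lambda$, it equals $M_n\Lambda^{n/2}$ for radial solutions. We do not determine its exact value when $\lambda<\Lambda$, and we do not know whether analyticity can be omitted from Theorem \ref{main} ii) in general domains.

Critical masses have been identified before for particular nonlinearities. In the plane, the values $4\pi$ and $8\pi$ for the classical model go back to \cite{NSY,HW}, and volume-filling models were treated in \cite{CS}. For $n\ge3$ and $S(u)=u$, $D(u)=\gamma u^{\gamma-1}$, the role of $M_n$ was established in \cite{BCL,BL,LM}, the fully parabolic blow-up result \cite{LM} requiring $n\in\{3,4\}$. For other systems with $S/D\simeq u^{2/n}$, a positive and finite threshold was found in \cite{W22,CG}. Lauren\c cot and Walker \cite{LW1,LW2} recently identified $M_n$ as the radial threshold in two models with indirect signal production, and in \cite{LW2} they describe the identification of the threshold for \eqref{0} as largely open. The case $n=1$ behaves differently \cite{CF}.

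Our boundedness proof uses no $L^p$ iteration. We compare $\io(u-\sigma)_+$ with a barrier in the variable $\sigma$ which involves only $S/D$ (see the appendix). This is a form of the comparison of mass concentrations, used for parabolic-elliptic chemotaxis in \cite{DN,KY}. For unboundedness we follow the strategy of \cite{HW,W10} and start below the energy of all steady states. Since $P$ may oscillate, there is no limit equation for concentrating steady states. In balls we bound their mass by an inequality of Picone type (cf.~\cite{AH}). In general domains we bound the energy only for steady states of Morse index at most one, starting, as in \cite{CFRS}, from the inequality of Sternberg and Zumbrun \cite{SZ}. The remaining steady states are then avoided by a category argument of a kind familiar from invariant manifold theory \cite{He}.

\section{Local existence}
This section uses only \eqref{reg}.

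\begin{lem}\label{loc}
There exist $\tm\in(0,\infty]$ and nonnegative $u,v\in C^0(\bO\times[0,\tm))\cap C^{2,1}(\bO\times(0,\tm))$ solving \eqref{0}, with $v\in C^0([0,\tm);W^{1,2}(\Omega))$. If $\sup u<\infty$, then $\tm=\infty$ and $\sup v<\infty$. Moreover,
\begin{equation}\label{L1}
 \io u(t)=M,\qquad\io v(t)\le\max\Big\{M,\io v_0\Big\}\qquad\mbox{for all }t\in(0,\tm),
\end{equation}
and $u>0$ in $\bO\times(0,\tm)$ if $M>0$. Smooth radial data in a ball give a radial solution.
\end{lem}
\begin{proof}
For short times apply \cite[Lemma 1.1]{TW}, after modifying $D$ and $S$ for large arguments. Continuation while $(u,v)$ is bounded follows from Amann's theory of triangular systems \cite[Sections 14, 15]{A93}. So does uniqueness for data in $W^{1,q}(\Omega)$, $q>n$, which preserves symmetry. The other statements follow by integration, from the variation-of-constants formula, and from the maximum principle, since $S(0)=0$.
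\end{proof}

By a solution we always mean one with these properties.

\begin{lem}\label{grad}
There is $C_1=C_1(\Omega)$ with the following property. Let $0<t_0<T<\tm$, $k>0$ and $0<\delta\le K$. If $u\le2K$ and $\io(u-k)_+\le\delta$ for $t\in[t_0,T]$, then
\[
 |\nabla v|\le C_1\delta^{\frac1n}K^{1-\frac1n}+C_1\big(k+\|v(t_0)\|_{C^2(\bO)}\big)\qquad\mbox{in }\Omega\times[t_0,T].
\]
\end{lem}
\begin{proof}
The function $z=v-v(t_0)$ vanishes at $t_0$ and solves the Neumann problem for $z_t=\Delta z-z+f_1+f_2$, where $f_1=(u-k)_+$ and $f_2=\min\{u,k\}+\Delta v(t_0)-v(t_0)$. In the variation-of-constants formula we use the estimate
\[
 \|\nabla e^{\tau\Delta}f\|_{L^\infty}\le C\big(1+\tau^{-\frac12-\frac n{2r}}\big)\|f\|_{L^r},\qquad r\in\{1,\infty\},
\]
from \cite[Lemma 1.3]{Wjde}. With $r=\infty$, the contribution of $f_2$ is at most $C\|f_2\|_{L^\infty}$. For $f_1$ we take $r=\infty$ if $\tau<\tau_0:=(\delta/K)^{2/n}\le1$, and $r=1$ otherwise. Its contribution is then at most
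\[
 CK\int_0^{\tau_0}\tau^{-\frac12}d\tau+C\delta\int_{\tau_0}^\infty e^{-\tau}\big(1+\tau^{-\frac{n+1}2}\big)d\tau\le C\delta^{\frac1n}K^{1-\frac1n}.\qedhere
\]
\end{proof}

\section{The energy functional}
Let $h:=S/D$, $g(\sigma):=\int_1^\sigma\frac{d\tau}{h(\tau)}$ and $G(\sigma):=\int_1^\sigma g\ge0$. Since $h\in C^2([0,\infty))$ and $h(0)=0$, we have $g(0+)=-\infty$. Differentiation shows that
\begin{equation}\label{G}
 G(\sigma)=\sigma g(\sigma)-P(\sigma)=\sigma\int_1^\sigma\frac{P(\tau)}{\tau^2}\,d\tau .
\end{equation}
Put $\Phi(\sigma):=\sigma\ln\sigma$ if $n=2$ and $\Phi(\sigma):=\frac{\sigma^\gamma}{\gamma-1}$ if $n\ge3$. Then \eqref{G} gives
\begin{equation}\label{GPhi}
 \lambda\le\liminf_{\sigma\to\infty}\frac{G(\sigma)}{\Phi(\sigma)}\le\limsup_{\sigma\to\infty}\frac{G(\sigma)}{\Phi(\sigma)}\le\Lambda .
\end{equation}
If $M>0$, testing the equations by $g(u)-v$ and $v_t$ yields the well-known identity $\frac d{dt}\F(u,v)=-\DD$ on $(0,\tm)$, where
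\[
 \F(u,v):=\io G(u)-\io uv+\frac12\io(|\nabla v|^2+v^2),\qquad
 \DD:=\io S(u)|\nabla(g(u)-v)|^2+\io v_t^2 .
\]
A {\em steady state of mass $M$} is a pair of positive functions $u\in C^2(\bO)$, $v\in C^3(\bO)$ such that for some $\mu\in\R$,
\begin{equation}\label{stat}
 -\Delta v+v=u,\qquad g(u)=v+\mu,\qquad\partial_\nu v|_{\pO}=0,\qquad\io u=M.
\end{equation}

\begin{lem}\label{omega}
Let $(u,v)$ be a bounded solution with $M>0$. Then along some sequence $t_j\to\infty$ it converges in $(L^2(\Omega))^2$ to a steady state $(u_*,v_*)$ of mass $M$, and $\F(u_*,v_*)\le\inf_{t>0}\F(u(t),v(t))$.
\end{lem}
\begin{proof}
As $\F$ is bounded below along the solution, $\DD(t_j)\to0$ for some $t_j\to\infty$. Along this sequence, $v_t$ and $\nabla u-h(u)\nabla v$ tend to zero in $L^2(\Omega)$. Hence $v(t_j)$ is bounded in $W^{2,2}(\Omega)$ and $u(t_j)$ in $W^{1,2}(\Omega)$. A subsequence converges a.e.\ and in $L^2\times W^{1,2}$ to a bounded pair $(u_*,v_*)$ with $-\Delta v_*+v_*=u_*$, $\partial_\nu v_*=0$ and $\nabla u_*=h(u_*)\nabla v_*$. Elliptic regularity gives the required smoothness. Since $|\nabla u_*|\le Cu_*$ and $\io u_*=M$, the function $u_*$ is positive, and so is $v_*$. Thus \eqref{stat} holds. The last claim follows from Fatou's lemma.
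\end{proof}

We shall regard radial functions as functions of the volume $s=|B_1||x|^n$. With $a:=n^2|B_1|^{2/n}$, the sphere enclosing the volume $s$ has area $(as^\gamma)^{1/2}$. If $n\ge3$, $U\ge0$ is radial and $m(s)=\int_0^sU$, then Gauss' theorem and \eqref{Mn} give
\begin{equation}\label{W}
 \frac1{2a}\int_0^\infty\frac{m^2}{s^\gamma}\,ds=W(U)\le\Big(\frac{\|U\|_{L^1}}{M_n}\Big)^{\frac2n}\int\Phi(U).
\end{equation}

\begin{lem}\label{coerc}
Let $M,N>0$. Suppose that {\rm(a)} $M<\frac12M_n\lambda^{n/2}$, or that {\rm(b)} $\Omega$ is a ball and $M<M_n\lambda^{n/2}$. Then there are $\eps,C>0$ such that
\[
 \F(u,v)\ge\eps\io\Phi(u)-C
\]
whenever $u>0$ and $v\ge0$ belong to $C^1(\bO)$, satisfy $\io u=M$ and $\io v\le N$, and are radial in case {\rm(b)}.
\end{lem}
\begin{proof}
Choose $\lambda'\in(0,\lambda)$, $\beta>1$ and $\kappa$ with $\beta(M/M_n)^{2/n}<\kappa\lambda'$, where $\kappa<2^{-2/n}$ in case (a) and $\kappa=1$ in case (b). Let $U$ and $V$, defined on $(0,|\Omega|)$, be the decreasing rearrangements of $u$ and $v$ in case (a), and $u$ and $v$ themselves in case (b). Put $m(s)=\int_0^sU$. We claim that for some fixed $s_0\in(0,|\Omega|]$,
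\begin{equation}\label{c1}
 \io uv-\frac12\io|\nabla v|^2\le\frac1{2\kappa a}\int_0^{s_0}\frac{m^2}{s^\gamma}\,ds+C.
\end{equation}

In case (a) we use that the isoperimetric profile of $\Omega$ is asymptotic to that of a half-space for small volumes \cite{Ci,Fa}: there is $s_0>0$ such that $\Per(A;\Omega)^2\ge\kappa a|A|^\gamma$ for all $A\subset\Omega$ with $|A|\le s_0$. The corresponding P\'olya-Szeg\H o inequality is $\io|\nabla v|^2\ge\kappa a\int_0^{s_0}s^\gamma V_s^2$. By the Hardy-Littlewood inequality,
\[
 \io uv\le\int_0^{|\Omega|}UV\le MV(s_0)+\int_0^{s_0}m|V_s|,\qquad V(s_0)\le\frac N{s_0},
\]
and Young's inequality gives \eqref{c1}. In case (b) we take $s_0=|\Omega|$. Then $\io|\nabla v|^2=a\int_0^{s_0}s^\gamma V_s^2$ and
\[
 \io uv=\frac M{s_0}\io v-\int_0^{s_0}\Big(m-\frac{Ms}{s_0}\Big)V_s .
\]
Since $(m-Ms/s_0)^2\le m^2+(Ms/s_0)^2$, we again obtain \eqref{c1}.

Next,
\begin{equation}\label{c2}
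 \frac1{2a}\int_0^{s_0}\frac{m^2}{s^\gamma}\,ds\le\beta\Big(\frac M{M_n}\Big)^{\frac2n}\io\Phi(u)+C.
\end{equation}
For $n\ge3$ this follows from \eqref{W}. For $n=2$ the left side is at most $\frac M{8\pi}\int_0^{s_0}U\ln\frac{s_0}s$, and $U\ln\frac{s_0}s\le\beta U\ln U+\beta(s_0/s)^{1/\beta}$, where the last term is integrable. As $G\ge\lambda'\Phi-C$ by \eqref{GPhi}, the lemma follows from \eqref{c1} and \eqref{c2}.
\end{proof}

Suppose now that $M>M_n\Lambda^{n/2}$. We fix $\Lambda'$ and $M'$ such that
\begin{equation}\label{prime}
 \Lambda'>\Lambda,\qquad M_n(\Lambda')^{\frac n2}<M'<M.
\end{equation}
If $n\ge3$, the quotient in \eqref{Mn} is unchanged when $U$ is multiplied by a constant. So there is $U\ge0$ with
\begin{equation}\label{U}
 \int_{\R^n}U=M',\qquad W(U)>\Lambda'\int_{\R^n}\Phi(U).
\end{equation}
By the Riesz rearrangement inequality we may take $U$ radial. Both sides of the inequality are continuous on $L^1\cap L^\gamma$. We may therefore require either that $U\in C_0^\infty(\R^n)$, or that $U$ be continuous and positive on a closed ball and zero outside.

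\begin{lem}\label{low}
Let $0\in\Omega$ and $M>M_n\Lambda^{n/2}$. Then $\F$ is unbounded below on the set of pairs of positive functions $u_0,v_0\in C^\infty(\bO)$ which depend only on $|x|$ and satisfy $\io u_0=M$.
\end{lem}
\begin{proof}
Take a radial $0\le U\in C_0^\infty(\R^n)$ of mass $M'$, satisfying \eqref{U} if $n\ge3$. For small $\eps$ let $U_\eps(x)=\eps^{-n}U(x/\eps)$ and $u_0=\frac{M-M'}{|\Omega|}+U_\eps$. By \eqref{GPhi}, $G(u_0)\le\Lambda'\Phi(U_\eps)+C$.

If $n\ge3$, cutting off the Newtonian potential of $U$ gives a radial $0\le V\in C_0^\infty(\R^n)$ with $d:=\int UV-\frac12\int|\nabla V|^2-\Lambda'\int\Phi(U)>0$. For $v_0=1+\eps^{2-n}V(x/\eps)$ we get
\[
 \F(u_0,v_0)\le-d\eps^{2-n}+C\eps^{4-n}+C\to-\infty\qquad\mbox{as }\eps\to0.
\]
If $n=2$, let $R=\operatorname{diam}\Omega$ and $v_0=\frac{M'}{4\pi}\ln\frac{R^2+\eps^2}{|x|^2+\eps^2}$. Then $\io v_0^2\le C$ and
\[
 \io\Phi(U_\eps)\le2M'\ln\frac1\eps+C,\quad\io u_0v_0\ge\frac{M'^2}{2\pi}\ln\frac1\eps-C,\quad\frac12\io|\nabla v_0|^2\le\frac{M'^2}{4\pi}\ln\frac1\eps+C.
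\]
Since $M'>8\pi\Lambda'$, again $\F(u_0,v_0)\to-\infty$.
\end{proof}

\section{Bounding the energy of steady states}
For a steady state of mass $M$ we have $\io v=M$, and we write
\[
 E:=\io(|\nabla v|^2+v^2)=\io uv,\qquad p:=P(\max\{u,1\})\ge0 .
\]
Then $\nabla p={\bf1}_{\{u>1\}}u\nabla v$ a.e., and by \eqref{G},
\begin{equation}\label{Fstat}
 \F(u,v)=\io G(u)-\frac E2=\frac E2+\mu M-\io P(u).
\end{equation}
We begin with balls. The profile \eqref{U}, which makes the energy unbounded below, also serves to show that steady states cannot concentrate the mass $M'$.

\begin{lem}\label{rad}
Let $\Omega=B_R(0)$ and $M>M_n\Lambda^{n/2}$. Then $\F$ is bounded below on the set of radial steady states of mass $M$.
\end{lem}
\begin{proof}
The constants $C$ below do not depend on the steady state. With $m(s)=\int_0^su$ we have
\begin{equation}\label{vs}
 as^\gamma v_s=-m+\int_0^sv,\qquad\mbox{and hence}\qquad as^\gamma|v_s|\le M.
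\end{equation}
Since $v\le2M/|\Omega|$ at some $s\ge|\Omega|/2$, it follows that
\begin{equation}\label{vb}
 v(s)\le Cs^{\frac1n-1}\qquad\mbox{for all }s\in(0,|\Omega|].
\end{equation}

{\em Step 1: A test profile.} Fix $\Lambda'$ and $M'$ as in \eqref{prime}. There is $Z\in C^1([0,M'])$ with $Z(0)=0$, $Z'>0$ and
\begin{equation}\label{J}
 J_1:=\frac1a\int_0^{M'}\xi Z(\xi)^{1-\gamma}d\xi\ >\ J_2:=\Lambda'\int_0^{M'}Z'(\xi)^{1-\gamma}d\xi .
\end{equation}
Indeed, for $n=2$ this just says that $M'>8\pi\Lambda'$. For $n\ge3$ take $U$ as in \eqref{U}, continuous and positive on a closed ball and zero outside, and let $Z$ be the inverse of $s\mapsto\int_0^sU$. Then $J_2=(\gamma-1)\Lambda'\int\Phi(U)$, and integration by parts in \eqref{W} gives $J_1=(\gamma-1)W(U)$.

{\em Step 2: The mass $M'$ occupies a definite volume.} Define $s_1$ by $m(s_1)=M'$. On $(0,s_1]$ let $\varphi=s^\gamma Z(m)^{1-\gamma}$ and $X=s/Z(m)$. The function $\varphi$ is Lipschitz with $\varphi(0+)=0$, and by Young's inequality
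\[
 \varphi_s=\gamma X^{\gamma-1}-(\gamma-1)X^\gamma Z'(m)u\le\big(Z'(m)u\big)^{1-\gamma}.
\]
Since $\Lambda'>\Lambda$ and $p=0$ where $u\le1$, we have $0\le p\le\Lambda'u^\gamma+Cu^{\gamma-1}$. Therefore
\[
 \int_0^{s_1}p\varphi_s\le\int_0^{s_1}Z'(m)^{1-\gamma}(\Lambda'u+C)\le J_2+Cs_1 .
\]
On the other hand, $p(s_1)\varphi(s_1)\ge0$, so that \eqref{vs} gives
\[
 \int_0^{s_1}p\varphi_s\ge-\int_0^{s_1}p_s\varphi
 =\frac1a\int_0^{s_1}{\bf1}_{\{u>1\}}\Big(m-\int_0^sv\Big)Z(m)^{1-\gamma}u\,ds\ge J_1-Cs_1-Cs_1^{\frac1n}.
\]
In the last step we used \eqref{vb}, the boundedness of $\xi Z(\xi)^{1-\gamma}$ and the integrability of $Z^{1-\gamma}$; the latter two hold because $\gamma<2$. In view of \eqref{J}, $s_1\ge1/C$.

At some $s\ge s_1$ we have $u(s)\ge(M-M')/|\Omega|$. Evaluating $\mu=g(u)-v$ there and using \eqref{vb}, we find that $\mu\ge-C$.

{\em Step 3: The Pohozaev identity.} Let $r=|x|$ and $H=\frac12v_r^2+P(u)-\frac12v^2$. Then $H_r=-\frac{n-1}rv_r^2\le0$. Integrating $(r^nH)_r$ over $(0,R)$ gives
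\[
 \io P(u)=\frac{n-2}{2n}\io|\nabla v|^2+\frac12\io v^2+|\Omega|H(R),
\]
so that $\F(u,v)=\frac1n\io|\nabla v|^2+\mu M-|\Omega|H(R)$ by \eqref{Fstat}. At some $s\ge|\Omega|/2$ we have $u\le2M/|\Omega|$, and there $H\le C$ by \eqref{vs}. Thus $H(R)\le C$, and $\F(u,v)\ge-C$.
\end{proof}

In general domains, mass might concentrate at many points. We exclude this by a condition on the {\em index} of the steady state, which we define as the largest dimension of a subspace of $W^{1,2}(\Omega)$ on which
\[
 \Q(\varphi):=\io\big(|\nabla\varphi|^2+\varphi^2-h(u)\varphi^2\big)
\]
is negative definite.

\begin{lem}\label{L2}
There is $C=C(\Omega)$ such that for each steady state of index at most one, some $x_0\in\bO$ satisfies
\[
 \int_{\Omega\setminus B_\delta(x_0)}u^2\le C(1+\delta^{-2})\Big(1+E+\io p\Big)\qquad\mbox{for all }\delta>0.
\]
\end{lem}
\begin{proof}
We first show that if $\eta\in C^1(\bO)$ satisfies $\Q(\varphi\eta)\ge0$ for all $\varphi\in W^{1,2}(\Omega)$, then
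\begin{equation}\label{st}
 \io u^2\eta^2\le CB,\qquad B:=\io(\eta^2+|\nabla\eta|^2)(1+|\nabla v|^2+v^2+p).
\end{equation}
Let $A:=(|D^2v|^2-|\nabla|\nabla v||^2)^{1/2}$. We test the identity $\frac12\Delta|\nabla v|^2=|D^2v|^2+(1-h(u))|\nabla v|^2$ by $\eta^2$ and insert the result in $\Q(|\nabla v|\eta)\ge0$. The Neumann condition implies $\partial_\nu|\nabla v|^2\le C|\nabla v|^2$ on $\pO$, so we obtain
\begin{equation}\label{SZ}
 \io A^2\eta^2\le\io|\nabla v|^2|\nabla\eta|^2+C\int_{\pO}|\nabla v|^2\eta^2 .
\end{equation}
Now let $H:=(1+|\nabla v|^2+2p)^{1/2}$. Then
\[
 H\nabla H=(D^2v-\Delta v\,I)\nabla v+(v-{\bf1}_{\{u\le1\}}u)\nabla v .
\]
Where $\nabla v\ne0$, choose coordinates with $e_n=\nabla v/|\nabla v|$. In these, $A^2=\sum_{i<n,\,j\le n}v_{ij}^2$ and
\[
 |(D^2v-\Delta v\,I)e_n|^2=\sum_{i<n}v_{in}^2+\Big(\sum_{i<n}v_{ii}\Big)^2\le(n-1)A^2 .
\]
Hence $|\nabla H|\le\sqrt{n-1}\,A+v+1$ a.e. By \eqref{SZ} and the trace inequality,
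\[
 \io|\nabla(H\eta)|^2\le CB+C\int_{\pO}(H\eta)^2\le CB+\frac12\io|\nabla(H\eta)|^2 .
\]
Thus $\Q(H\eta)\ge0$ implies
\[
 CB\ge\io h(u)|\nabla v|^2\eta^2=\io\eta^2\nabla u\cdot\nabla v=\io u(u-v)\eta^2-2\io u\eta\nabla\eta\cdot\nabla v,
\]
and Young's inequality gives \eqref{st}.

Call a ball centred in $\bO$ unstable if it contains the support of some $\varphi$ with $\Q(\varphi)<0$. Let $\rho\in(0,\infty]$ be the infimum of the radii of such balls; it is positive because $h(u)$ is bounded. Choose $x_0$ such that $B_{2\rho}(x_0)$ is unstable, or arbitrarily if $\rho=\infty$.

If $\delta\ge4\rho$, the index condition shows that $\Q\ge0$ on functions vanishing in $B_{\delta/2}(x_0)$. We apply \eqref{st} to such an $\eta$ with $\eta=1$ outside $B_\delta(x_0)$ and $|\nabla\eta|\le C/\delta$. If $\delta<4\rho$, no ball of radius $\delta/4$ is unstable. We then sum \eqref{st} over functions $\eta_i$ supported in such balls with $\sum\eta_i^2=1$ and $\sum|\nabla\eta_i|^2\le C\delta^{-2}$.
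\end{proof}

\begin{lem}\label{index}
If $\Lambda<\infty$, then for all sufficiently large $M$, $\F$ is bounded below on the set of steady states of mass $M$ and index at most one.
\end{lem}
\begin{proof}
Call $M$ exceptional if there are such steady states $(u_j,v_j)$ with $\F(u_j,v_j)\to-\infty$. Fix an exceptional $M$. We may assume that the points $x_j$ from Lemma \ref{L2} converge to some $x_*\in\bO$.

{\em Step 1: The size of $\mu_j$.} By \eqref{Fstat}, $E_j\to\infty$. Since $\io v_j=M$, interpolation gives $\io v_j^2=o(E_j)$. Moreover $\mu_j\le g(M/|\Omega|)$, so that $p_j\le u_jg(u_j)_+\le u_j(v_j+C)$ and $\io p_j\le E_j+C$. If $\eta$ is smooth and vanishes near $x_*$, Lemma \ref{L2} yields $\io u_jv_j\eta^2=o(E_j)$. Testing the equation by $v_j\eta^2$, we conclude that
\begin{equation}\label{away}
 \io(|\nabla v_j|^2+p_j)\eta^2=o(E_j).
\end{equation}
If $X\in C^1(\bO;\R^n)$ is tangent to $\pO$, testing by $X\cdot\nabla v_j$ gives
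\begin{equation}\label{poh}
 \io\nabla v_j\cdot DX\,\nabla v_j+\io\Big(p_j-\frac12|\nabla v_j|^2-\frac12v_j^2\Big)\dv X=\int_{\{u_j\le1\}}u_jX\cdot\nabla v_j .
\end{equation}
We can choose $X$ with $X(x_*)=0$ and $DX(x_*)=I$: cut off the field $y\mapsto y$ in a chart centred at $x_*$, which flattens the boundary if $x_*\in\pO$. Then \eqref{away} and \eqref{poh} give $\io p_j=\frac{n-2}{2n}E_j+o(E_j)$. By \eqref{Fstat}, $\F(u_j,v_j)\ge(\frac1n+o(1))E_j+\mu_jM$. Hence $L_j:=-\mu_j\to\infty$, and for large $j$,
\begin{equation}\label{EL}
 1+E_j+\io p_j\le4nML_j .
\end{equation}
Note that $\{u_j>1\}=\{v_j>L_j\}$. Since $u_j\le g^{-1}(-L_j/2)\to0$ outside the set $\{v_j>L_j/2\}$, whose measure tends to zero, we also have
\begin{equation}\label{vac}
 \int_{\{u_j\le1\}}u_j\to0 .
\end{equation}

{\em Step 2: The case $n\ge3$.} Here $C$ depends only on $\Omega$. Let $r_j=(M/L_j)^{1/(n-2)}\to0$, and on $\Omega_j=(\Omega-x_j)/r_j$ put
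\[
 U_j(y)=\frac{r_j^n}Mu_j(x_j+r_jy),\qquad V_j(y)=\frac1{L_j}v_j(x_j+r_jy).
\]
Then $-\Delta V_j+r_j^2V_j=U_j$ and $\int U_j=1$. By \eqref{EL}, the Sobolev inequality in $\Omega$ and Lemma \ref{L2},
\[
 \int_{\Omega_j}\Big(|\nabla V_j|^2+V_j^{\frac{2n}{n-2}}\Big)\le C,\qquad\int_{\Omega_j\setminus B_\delta}U_j^2\le C(r_j^2+\delta^{-2})\quad\mbox{for all }\delta>0 .
\]
Let $\delta<1$. Testing the equation by a cut-off function shows that $U_j$ has mass at most $C\delta^{\frac n2-1}$ in $B_\delta$. As $|\{V_j>1\}|\le C$, its mass in $\{V_j>1\}\setminus B_{1/\delta}$ is at most $C(r_j+\delta)$. In view of \eqref{vac}, we can fix $\delta=\delta(\Omega)$ such that $U_j$ has mass at least $\frac12$ in $B_{1/\delta}\setminus B_\delta$ for large $j$.

By the $L^2$ bound, a sufficiently thin layer along $\partial\Omega_j$ carries at most half of this mass. Covering the rest, we find balls $B_\rho(y_j)\subset\Omega_j\setminus B_{\delta/2}$ in which $U_j$ has mass at least $c$, with $\rho,c>0$ depending only on $\Omega$. After a translation we thus have, on $B=B_\rho(0)$,
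\[
 \|U_j\|_{L^2(B)}+\|V_j\|_{W^{1,2}(B)}\le C,\qquad\int_BU_j\ge c,\qquad\int_BU_j(1-V_j)_+\to0 .
\]
Finally, $\Lambda<\infty$ and \eqref{G} give $g(\sigma)_+\le c_1\sigma^{1-2/n}$ with $c_1$ independent of $M$. So $(V_j-1)_+\le c_1M^{-2/n}U_j^{1-2/n}$, and
\[
 \|(V_j-1)_+\|_{L^{n/(n-2)}(B)}\le c_1M^{-\frac2n}.
\]

Suppose that there is a sequence of exceptional masses tending to infinity. For each of them we choose $j$ large enough, and we pass to a weak limit. This gives $0\le U\in L^2(B)$ and $V\in W^{2,2}_{loc}(B)$ with
\[
 -\Delta V=U,\qquad\int_BU\ge c,\qquad V\le1,\qquad U(1-V)=0 .
\]
But $\Delta V=0$ a.e.\ on $\{V=1\}$, so $U=0$, a contradiction.

{\em Step 3: The case $n=2$.} Now $p_j\le c_2u_j$ with $c_2$ independent of $M$. By elliptic $L^1$ theory, $v_j$ is bounded in $W^{1,3/2}(\Omega)\subset L^4(\Omega)$, so that $|\{u_j>1\}|\le CL_j^{-4}$. Together with Lemma \ref{L2}, \eqref{EL}, \eqref{vac} and H\"older's inequality, this shows that $u_j\to0$ in $L^{3/2}(\Omega\setminus B_\delta(x_*))$ for every $\delta>0$. Hence $u_j\rightharpoonup M\delta_{x_*}$, and $v_j\to M\Gamma$ in $L^2(\Omega)$ and in each $W^{1,2}(\Omega\setminus B_\delta(x_*))$. Here $\Gamma$ is the Neumann Green function of $-\Delta+1$ with pole $x_*$, and
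\[
 \nabla\Gamma(x)=-\frac{x-x_*}{\omega|x-x_*|^2}+o\Big(\frac1{|x-x_*|}\Big),
\]
with $\omega=2\pi$ if $x_*\in\Omega$ and $\omega=\pi$ otherwise.

We choose the chart in Step 1 conformal, so that $DX+DX^T=(\dv X)I$ near $x_*$. We apply \eqref{poh} to $\chi_rX$ for small $r$, where $\chi_r=\chi(|x-x_*|/r)$ with a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The right side tends to zero by \eqref{vac} and H\"older's inequality. Letting $j\to\infty$ therefore gives
\[
 0\le2c_2M+M^2\io\Big((X\cdot\nabla\Gamma)(\nabla\chi_r\cdot\nabla\Gamma)-\frac12|\nabla\Gamma|^2X\cdot\nabla\chi_r-\frac12\Gamma^2\dv(\chi_rX)\Big).
\]
As $r\to0$ the integral tends to $-\frac1{2\omega}$. Thus every exceptional mass is at most $8\pi c_2$.
\end{proof}

\section{Proof of the main results}
All our boundedness statements come from the following criterion, in which $S$ may vanish or change sign.

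\begin{lem}\label{crit}
There is $c_\Omega>0$, depending only on $\Omega$, with the following property. Assume \eqref{reg}, let $\bar h\in C^0([1,\infty))$ be positive with $|S|\le\bar hD$ on $[1,\infty)$, and put
\[
 \bar P(\sigma)=\int_1^\sigma\frac{\tau\,d\tau}{\bar h(\tau)},\qquad\bar\Lambda=\limsup_{\sigma\to\infty}\frac{\bar P(\sigma)}{\sigma^\gamma}.
\]
Then a solution is bounded if for some $t_0\in(0,\tm)$,
\begin{equation}\label{conc}
 \lim_{k\to\infty}\ \sup_{t\in[t_0,\tm)}\io(u(t)-k)_+<c_\Omega\bar\Lambda^{\frac n2}.
\end{equation}
\end{lem}
\begin{proof}
With $C_1$ from Lemma \ref{grad} and $I_\Omega$ from \eqref{iso}, let $c_\Omega=(\frac{I_\Omega}{8nC_1})^{n/2}$. Choose $\delta\in(0,c_\Omega\bar\Lambda^{n/2})$ and $k\ge\max\{1,\|u(t_0)\|_{L^\infty},2M/|\Omega|\}$ such that $\io(u-k)_+\le\delta$ for $t\ge t_0$. Then $|\{u(t)>k\}|\le|\Omega|/2$ by \eqref{L1}. Since $\bar\Lambda>\frac{8nC_1}{I_\Omega}\delta^{2/n}$, there are arbitrarily large $K>\max\{2k,\delta\}$ with
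\begin{equation}\label{K}
 \int_k^K\frac{\sigma-k}{\bar h(\sigma)}\,d\sigma\ge\frac{\bar P(K)-\bar P(2k)}2\ge\frac{4nC_1}{I_\Omega}\delta^{\frac2n}K^\gamma .
\end{equation}
Fix one for which also $\delta^{1/n}K^{1-1/n}\ge k+\|v(t_0)\|_{C^2(\bO)}$.

Suppose that $u\le2K$ on $\Omega\times[t_0,T]$. Then Lemma \ref{grad} gives $|\nabla v|\le L:=2C_1\delta^{1/n}K^{1-1/n}$ there. By \eqref{K}, Lemma \ref{barrier} applies with $b=\nabla v$ and shows that in fact $u\le K$ on $\Omega\times[t_0,T]$. By continuity, $u\le K$ up to $\tm$, and Lemma \ref{loc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
We may assume that $M>0$, and we take $\bar h=h$. The left side of \eqref{conc} is at most $M$, which proves the first claim in i). In the second case of i), and in ii), Lemma \ref{coerc}, \eqref{L1} and the monotonicity of $\F$ bound $\io\Phi(u)$ on $[t_0,\tm)$. Since $\Phi$ is superlinear, the left side of \eqref{conc} vanishes, while $\Lambda\ge\lambda>0$. So the solution is bounded.

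For iii), Lemmas \ref{low} and \ref{rad} provide smooth positive radial data of mass $M$ whose energy is below that of every radial steady state of this mass. By Lemma \ref{omega}, the solution cannot be bounded.
\end{proof}

It remains to treat general domains when $D$ and $S$ are analytic. We first show that bounded solutions converge, using Simon's method \cite{Si}, which was applied to the classical Keller-Segel system in \cite{FLP}.

\begin{lem}\label{conv}
If $D$ and $S$ are real analytic on $(0,\infty)$, then every bounded solution with $M>0$ converges in $(C^2(\bO))^2$ to a steady state.
\end{lem}
\begin{proof}
By parabolic H\"older and Schauder estimates, the orbit for $t\ge1$ is relatively compact in $(C^2(\bO))^2$. So the convergence in Lemma \ref{omega} holds in this space, and $\F(u(t),v(t))$ decreases to $\F_*:=\F(u_*,v_*)$. We may assume that $\F>\F_*$ for all $t$, since otherwise the solution is eventually stationary.

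Let $f=g^{-1}$ and $q>n$, and let $W^{2,q}_N$ denote the functions in $W^{2,q}(\Omega)$ which satisfy the Neumann condition. Near $(v_*,\mu_*)$ in $W^{2,q}_N\times\R$ consider
\[
 J(w,\mu)=\frac12\io(|\nabla w|^2+w^2)-\io P(f(w+\mu))+\mu M .
\]
Its gradient $J'=(-\Delta w+w-f(w+\mu),\,M-\io f(w+\mu))$ is analytic with values in $L^q\times\R$ and vanishes at $(v_*,\mu_*)$, where $J=\F_*$. The derivative of $J'$ is Fredholm of index zero and depends continuously on $(w,\mu)$, also as a map from $W^{2,2}_N\times\R$ to $L^2\times\R$. Under these conditions the \L ojasiewicz-Simon inequality \cite{Si,FM} states that
\[
 |J-\F_*|^{1-\theta}\le C\|J'\|_{L^2\times\R}\qquad\mbox{near }(v_*,\mu_*),\mbox{ for some }\theta\in(0,\tfrac12].
\]

While $(u,v)$ is $C^2$-close to $(u_*,v_*)$, let $\mu$ be the mean of $g(u)-v$, and let $\tilde u=f(v+\mu)$. Poincar\'e's inequality gives $\|u-\tilde u\|_{L^2}^2\le C\DD$. Hence $\|J'(v,\mu)\|_{L^2\times\R}^2\le C\DD$, and
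\[
 0\le\F(u,v)-J(v,\mu)=\io\big(G(u)-G(\tilde u)-g(\tilde u)(u-\tilde u)\big)\le C\DD .
\]
It follows that $(\F-\F_*)^{1-\theta}\le C\DD^{1/2}$, and therefore
\[
 \|u_t\|_{(W^{1,2})^*}+\|v_t\|_{L^2}\le C\DD^{\frac12}\le-C\frac d{dt}(\F-\F_*)^\theta .
\]
On the compact closure of the orbit, the norms of $(W^{1,2})^*\times L^2$ and $(C^2)^2$ define the same topology. Integrating from a large $t_j$, we see that the solution stays close to $(u_*,v_*)$ and converges to it.
\end{proof}

For the rest of this section let $D$ and $S$ be analytic on $(0,\infty)$, and fix $q>n$. Put
\[
 \mathcal X=\Big\{(u,v)\in(W^{1,q}(\Omega))^2:\ u,v>0\mbox{ in }\bO,\ \io u=M\Big\},
\]
and let $\mathcal Y=\{(\xi,\zeta)\in(W^{1,q}(\Omega))^2:\io\xi=0\}$ be its tangent space. By \cite{A90}, \eqref{0} generates a smooth local semiflow on $\mathcal X$. Its derivative along a solution is the evolution operator $\mathcal U(t,\tau)$ on $\mathcal Y$ of the Neumann problem for
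\begin{equation}\label{lin}
 \xi_t=\nabla\cdot\big(\nabla(D(u)\xi)-S'(u)\xi\nabla v-S(u)\nabla\zeta\big),\qquad\zeta_t=\Delta\zeta-\zeta+\xi .
\end{equation}

\begin{lem}\label{dense}
If $(u_0,v_0)\in\mathcal X$ is smooth and satisfies the boundary conditions, then $\mathcal U(T,0)$ has dense range for each $T\in(0,\tm)$.
\end{lem}
\begin{proof}
For such data $u,v\in C^{2,1}(\bO\times[0,T])$. Let $\ell\in\mathcal Y^*$ vanish on the range. By parabolic smoothing, for $t<T$ the functional $\ell\circ\mathcal U(T,t)$ is given by integration against a pair $Y(t)=(\varphi,\psi)$, with $\varphi$ defined up to a constant. This pair satisfies $Y(0)=0$ and is a strong solution of the adjoint Neumann problem
\[
 -\varphi_t=D(u)\Delta\varphi+S'(u)\nabla v\cdot\nabla\varphi+\psi,\qquad-\psi_t=\Delta\psi-\psi-\nabla\cdot(S(u)\nabla\varphi).
\]
Let $\mathbb H=(W^{1,2}/\R)\times L^2$, with squared norm $\io(|\nabla\varphi|^2+\psi^2)$, and let $\mathbb V=(W^{2,2}_N/\R)\times W^{1,2}$. The quadratic form $\io(D(u)|\Delta\varphi|^2+|\nabla\psi|^2+\psi^2)$ is bounded and coercive on $\mathbb V$, and it is $C^1$ in $t$. If $A(t)$ is the associated self-adjoint operator in $\mathbb H$, the adjoint system gives
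\[
 \|Y'-A(t)Y\|_{\mathbb H}\le C\|Y\|_{\mathbb V}.
\]
The backward uniqueness theorem of Lions and Malgrange \cite{LiM}, read in reversed time, states that under these conditions $Y(0)=0$ implies $Y\equiv0$. Letting $t\nearrow T$, we obtain $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part i), and part ii) for balls, are contained in Theorem \ref{mass}. Let $\Lambda<\infty$, let $D$ and $S$ be analytic, and let $M>M_n\Lambda^{n/2}$ be so large that Lemma \ref{index} gives a lower bound $\F_0$. The set $\mathcal O=\{z\in\mathcal X:\F(z)<\F_0\}$ is open and positively invariant, and it is nonempty by Lemma \ref{low}.

Suppose that all solutions starting in $\mathcal O$ are bounded. Then the time-one map $\Theta:\mathcal O\to\mathcal O$ is $C^1$. By Lemma \ref{conv}, each orbit converges to a steady state $z_*=(u_*,v_*)\in\mathcal O$, which must have index at least two.

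We claim that $\Theta'(z_*)$ has an eigenvalue larger than one. Write $h_*=h(u_*)$. At $z_*$, the first equation in \eqref{lin} becomes $\xi_t=\nabla\cdot(S(u_*)\nabla(\xi/h_*-\zeta))$. We measure $\xi$ in the norm dual to $(\io S(u_*)|\nabla\cdot|^2)^{1/2}$, and $\zeta$ in $L^2$. Then \eqref{lin} reads $(\xi,\zeta)_t=-\mathcal A(\xi,\zeta)$, where $\mathcal A$ is self-adjoint with compact resolvent and has the quadratic form
\[
 \io\Big(\frac{\xi^2}{h_*}-2\xi\zeta+|\nabla\zeta|^2+\zeta^2\Big).
\]
As the index is at least two, there is $\varphi$ with $\Q(\varphi)<0$ and $\io h_*\varphi=0$. At $(h_*\varphi,\varphi)$ the form equals $\Q(\varphi)$. So $\mathcal A$ has a negative eigenvalue with a smooth eigenfunction, which proves the claim.

Since $\Theta'(z_*)$ is compact, there are an invariant splitting $\mathcal Y=\mathcal Y_1\oplus\mathcal Y_2$ with $\mathcal Y_1\ne\{0\}$, an equivalent norm $|y|=\max\{|y_1|,|y_2|\}$ and numbers $\beta_1>\beta_2>1$ such that $|\Theta'(z_*)y_1|\ge\beta_1|y_1|$ and $|\Theta'(z_*)y_2|\le\beta_2|y_2|$. On a small closed ball $N$ about $z_*$, the map $\Theta-\Theta'(z_*)$ has Lipschitz constant less than $\frac12(\beta_1-\beta_2)$. If the difference of two points of $N$ lies in the open cone $\mathcal C=\{|y_2|<|y_1|\}$, then the difference of their images lies in $\mathcal C$ and is longer by a factor of at least $\beta_2$. Hence two such points cannot both remain in $N$ under all iterates of $\Theta$.

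By separability, the interiors of countably many such balls $N_i$, with cones $\mathcal C_i$, cover all steady states in $\mathcal O$. Thus $\mathcal O$ is the union of the relatively closed sets
\[
 \{z\in\mathcal O:\ \Theta^l(z)\in N_i\mbox{ for all }l\ge k\},\qquad i,k\ge1.
\]
By Baire's theorem one of them has an interior point $z$. By density we may take $z$ smooth and satisfying the boundary conditions. Lemma \ref{dense} provides $y\in\mathcal Y$ with $(\Theta^k)'(z)y\in\mathcal C_i$. For small $\eps>0$ we then have $\Theta^k(z+\eps y)-\Theta^k(z)\in\mathcal C_i$, although both orbits remain in $N_i$ from time $k$ on. This is a contradiction.

So some solution starting in $\mathcal O$ is unbounded. Restarting it at a positive time gives data of the required regularity.
\end{proof}

\section{Appendix: An upper bound for scalar equations with arbitrary diffusivity}
By the relative isoperimetric inequality, there is $I_\Omega>0$ such that
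\begin{equation}\label{iso}
 \Per(A;\Omega)\ge I_\Omega|A|^{1-\frac1n}\qquad\mbox{for all measurable }A\subset\Omega\mbox{ with }|A|\le\tfrac12|\Omega| .
\end{equation}
The following estimate depends on $D$ and $S$ only through their ratio.

\begin{lem}\label{barrier}
Assume \eqref{reg}. Let $b\in C^{1,0}(\bO\times[0,T];\R^n)$ satisfy $|b|\le L$ with some $L>0$, and let $0\le u\in C^{2,1}(\bO\times[0,T])$ solve
\[
 u_t=\nabla\cdot(D(u)\nabla u-S(u)b)\ \mbox{ in }\Omega,\qquad(D(u)\nabla u-S(u)b)\cdot\nu=0\ \mbox{ on }\pO .
\]
Let $0<k<K$ and $\delta>0$. Suppose that $u(\cdot,0)\le k$, and that $|\{u>k\}|\le\frac12|\Omega|$ and $\io(u-k)_+\le\delta$ for all $t\in[0,T]$. If $\bar h\in C^0([k,K])$ is positive, $|S|\le\bar hD$ on $[k,K]$ and
\begin{equation}\label{cond}
 \int_k^K\frac{\sigma-k}{\bar h(\sigma)}\,d\sigma\ge\frac{2nL}{I_\Omega}\,\delta^{\frac1n}K^{1-\frac1n},
\end{equation}
then $u\le K$ in $\Omega\times[0,T]$.
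\end{lem}
\begin{proof}
For $\sigma\in[k,K]$ let
\[
 y(\sigma,t)=\io(u(t)-\sigma)_+,\qquad\rho(\sigma)=\frac{I_\Omega}{2nL}\int_\sigma^K\frac{d\tau}{\bar h(\tau)},\qquad\Psi(\sigma)=\int_\sigma^K\rho^n .
\]
Then $\Psi(K)=\Psi'(K)=0$ and
\begin{equation}\label{Psi}
 \Psi''=\frac{I_\Omega\,\rho^{n-1}}{2L\bar h}.
\end{equation}
By H\"older's inequality and \eqref{cond}, $\Psi(k)\ge K^{1-n}(\int_k^K\rho)^n\ge\delta$. We show that $y\le\Psi$, which for $\sigma=K$ is the assertion.

Suppose that $y-\Psi$ has a positive maximum at $(\sigma_0,t_0)$. The hypotheses give $t_0>0$ and $\sigma_0>k$. From now on $u$ and $y$ are evaluated at $t_0$. If $\sigma_0=K$, then $|\{u>K\}|>0$ and $y(\sigma)\ge y(K)+(K-\sigma)|\{u>K\}|$, whereas $\Psi(\sigma)=o(K-\sigma)$. This contradicts maximality, so $k<\sigma_0<K$.

The left and right derivatives of $y$ at $\sigma_0$ are $-|\{u\ge\sigma_0\}|$ and $-|\{u>\sigma_0\}|$. Maximality with respect to $\sigma$, and then with respect to $t$, therefore gives
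\begin{equation}\label{touch}
 |\{u=\sigma_0\}|=0,\qquad|\{u>\sigma_0\}|=\rho(\sigma_0)^n,\qquad\int_{\{u>\sigma_0\}}u_t\ge0 .
\end{equation}
For small $\eps>0$ put $\eta_\eps(\sigma)=\eps^{-2}(\eps-|\sigma-\sigma_0|)_+$, $\chi_\eps(\sigma)=\int_0^\sigma\eta_\eps$ and
\[
 A_\eps=\io\eta_\eps(u)|\nabla u|,\qquad B_\eps=\io\eta_\eps(u).
\]
The coarea formula, \eqref{iso} and \eqref{touch} imply that
\[
 \liminf_{\eps\to0}A_\eps\ge\lim_{\eps\to0}I_\Omega|\{u>\sigma_0+\eps\}|^{1-\frac1n}=I_\Omega\,\rho(\sigma_0)^{n-1}>0 .
\]
In particular $B_\eps>0$. Moreover $B_\eps=\eps^{-2}\big(y(\sigma_0+\eps)-2y(\sigma_0)+y(\sigma_0-\eps)\big)$, so maximality gives $\limsup_{\eps\to0}B_\eps\le\Psi''(\sigma_0)$. By \eqref{Psi}, $\liminf_{\eps\to0}A_\eps/B_\eps\ge2L\bar h(\sigma_0)$.

We now test the equation by $\chi_\eps(u)$. Since $\io\eta_\eps(u)|\nabla u|^2\ge A_\eps^2/B_\eps$, we obtain
\begin{align*}
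 \io\chi_\eps(u)u_t&=-\io\eta_\eps(u)D(u)|\nabla u|^2+\io\eta_\eps(u)S(u)\,b\cdot\nabla u\\
 &\le-A_\eps\Big(\big(D(\sigma_0)-o(1)\big)\frac{A_\eps}{B_\eps}-L|S(\sigma_0)|-o(1)\Big).
\end{align*}
The lower limit of the bracket is at least $L\bar h(\sigma_0)D(\sigma_0)>0$. Letting $\eps\to0$ gives $\int_{\{u>\sigma_0\}}u_t<0$, which contradicts \eqref{touch}.
\end{proof}

\end{document}
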